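\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\ind}{ind}

\newtheorem{introthm}{Theorem}
\newtheorem{introquestion}{Question}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Orbifold instantons, Borsuk's theorem,\\ and the positive clasp number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daemi and Scaduto proved that the positive four-dimensional clasp number of the
$n$-fold connected sum of $7_4$ exceeds its slice genus by at least $n/5$. A short
proof of this theorem is given which uses no Floer homology, no gluing of
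instantons, and no orientations of moduli spaces. An immersed disk determines a
closed orbifold with $n$ cone points. Evaluating the curvature of an instanton at
these points gives a map from a $2n$-dimensional moduli space to $\C^n$, whose
degree is odd by Borsuk's theorem. Curvature can therefore be concentrated at all
$n$ points at once, and the energy required to do so gives the bound.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DS20}, Daemi and Scaduto applied their equivariant singular instanton
Floer theory \cite{DS19} to immersed disks in the 4-ball. The purpose of this paper
is to derive their main theorem directly from a moduli space of instantons on a
closed orbifold, in the manner of Fintushel and Stern \cite{FS}.

\subsection*{Positive double points and the slice genus}

Every knot $K\subset S^3$ bounds a smoothly immersed disk in $B^4$ whose only
singularities are transverse double points. Write $c_s^+(K)$ for the least number
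of positive double points of such a disk, with no restriction on the negative ones,
and $g_s(K)$ for the smooth slice genus. The following refines a question of
Kronheimer and Mrowka; see \cite{DS20}.

\begin{introquestion}\label{question}
Is $c_s^+-g_s$ unbounded above?
\end{introquestion}

\begin{introthm}[{\cite[Theorem 1]{DS20}}]\label{thm:main}
Let $K_1$ be the 2-bridge knot $7_4$, with signature $-2$, and let $K_n$ be the
connected sum of $n$ copies of $K_1$. Then $c_s^+(K_n)\geqslant 6n/5$, and hence
\[
  c_s^+(K_n)-g_s(K_n)\geqslant n/5.
\]
\end{introthm}

As observed in \cite{DS20}, this also settles a conjecture of Livingston on slicing
numbers \cite{Liv}. The case $n=1$ is due to Owens and Strle \cite{OS}. When double
points of both signs are counted, the analogue of Question \ref{question} can be
answered with knot Floer homology \cite{JZ} or Levine--Tristram signatures
\cite{FP}. Those arguments add lower bounds for the two signs, neither of which
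exceeds $g_s$. Krushkal's recent elementary bound on positive double points
\cite{Kru} gives $c_s^+(K_n)\geqslant n$.

\subsection*{Concentration of curvature}

Suppose $K_n$ bounds a disk with $p$ positive double points. In Subsection
\ref{subsec:orbifold} we cap off the disk with $n$ cones and blow up. The result is
a closed orbifold $X$ with cone points $x_1,\ldots,x_n$, whose local groups have
order $30$. It carries an $SO(3)$ bundle $P_0$ on which every instanton has energy
$p/4+1/16$.

\begin{introthm}\label{thm:concentrate}
For a generic metric on $X$ there is a sequence of instantons $A_\nu$ on $P_0$ such
that $|F_{A_\nu}(x_i)|\to\infty$ for all $i=1,\ldots,n$.
\end{introthm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequence in Theorem \ref{thm:concentrate} bubbles at every cone point. By
Proposition \ref{prop:small} and \eqref{eq:energyloss}, each of these points
absorbs energy at least $9/30$. Thus
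\[
  \frac p4+\frac1{16}\geqslant \frac{3n}{10}.
\]
Apply this to the boundary sum of $m$ copies of the disk, which replaces $(n,p)$ by
$(mn,mp)$, and let $m\to\infty$. We obtain $p\geqslant 6n/5$. Finally,
$g_s(K_n)\leqslant n$ because $K_1$ has a Seifert surface of genus one.
\end{proof}

Theorem \ref{thm:concentrate} is proved by a degree argument. The framed moduli
space $M$ of $P_0$ has dimension $2n$, and has a circle action with exactly one
fixed point. Symmetry confines $F_A(x_i)$ to a complex line, so these curvatures
define an equivariant map $s:M\to\C^n$. A bubble of small charge at a cone point
sends $s$ to infinity, and every other bubble lowers the dimension by at least four.
It follows that $s$ is proper over the complement of a set of codimension two.
After a bounded perturbation its degree can be computed at the fixed point, where
it is odd. Hence $s$ has dense image.

\subsection*{Comparison with earlier work}

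The proof in \cite{DS20} passes through a concordance invariant $\Gamma_K$. It
requires the equivariant Floer complex with local coefficients and its
Chern--Simons filtration, a filtered connected sum theorem, cobordism maps of
higher height, and a computation of the complex of $7_4$ up to local equivalence.
The later invariants of \cite{DISST} are built on the same theory. None of this is
used here. Our inputs from gauge theory are generic metrics, Uhlenbeck compactness,
the Kuranishi model, the index theorem and the ADHM theorem. We do not recover the
other results of \cite{DS20}, such as the general inequalities for $\Gamma_K$.

Several ideas are borrowed. The relevant reducibles, with their energy and index,
appear in \cite{DS20}, as does the number $9/15$ which governs the bound. Playing a
single reducible against the cost of bubbling at cone points is the method of
Fintushel--Stern \cite{FS} and Furuta \cite{Fur}. Blowing up points of a surface,
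and separating reducibles by their degree along it, come from the work of
Kronheimer and Mrowka \cite{KM93,Kr}. Instantons invariant under a cyclic group
were studied through their ADHM data by Austin \cite{Aus}, whose results are also
used in \cite{DS20}. Curvature at a point was used by Sadun \cite{Sad} to represent
the point class in Donaldson theory. What appears to be new is the degree argument
for $s$, together with the non-vanishing statement in Lemma \ref{lem:adhm} which
makes it possible.

\subsection*{Outline}

Section \ref{sec:prelim} constructs $X$ and $P_0$, recalls the standard analysis,
and determines the reducibles and the index. Section \ref{sec:cone} studies
bubbling at a cone point. Theorem \ref{thm:concentrate} is proved in Section
\ref{sec:degree}.

\subsection*{Conventions}

An instanton is an anti-self-dual connection. Energy is normalized so that an
instanton on an $SO(3)$ bundle $P$ has energy $\kappa(P)=-\frac14p_1(P)$; on $S^4$
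this is an integer, called the charge. We regard $P$ as a vector bundle of rank
three and identify it with $\mathfrak{so}(P)$. The local group of an orbifold at
$y$ is $\Gamma_y$. Fibers and curvatures at $y$ are taken in a uniformizing chart.
The mirror of $K$ is $-K$.

\section{Preliminaries}\label{sec:prelim}

In this section we set up the moduli space. Fix $n\geqslant1$ and an immersed disk
$D\subset B^4$ with boundary $K_n$, having $p$ positive double points and any
number of negative ones.

\subsection{The orbifold of an immersed disk}\label{subsec:orbifold}

Let $\zeta=e^{2\pi i/15}$. Let $G\cong\Z/15$ act on $\C^2$ with generator
\[
  (z,w)\mapsto(\zeta z,\zeta^{-4}w),
\]
and let $\Gamma\subset SO(4)$ be generated by $G$ and complex conjugation. The
group $G$ acts freely away from the origin. The other $15$ elements of $\Gamma$ are
involutions, each fixing a plane, and they generate $\Gamma$.

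The double cover of $B^4$ branched along the pushed-in genus one Seifert surface of
$K_1$ is the plumbing of two $(-4)$-spheres. This is the minimal resolution of the
cyclic quotient singularity $\frac1{15}(1,4)$. Reversing orientation, we see that
the double branched cover of $-K_1$ is $S^3/G$. As for any 2-bridge knot, the
covering involution is induced by complex conjugation. So the oriented orbifold
$\C^2/\Gamma$ is the cone on $S^3$, with singular set the cone on $-K_1$.

Cap off $(B^4,D)$ with the boundary sum of $n$ cones on $(S^3,-K_1)$. This gives a
singular 2-sphere in $S^4$ with cone points $x_1,\ldots,x_n$. Blow up all of its
double points, and also one of its smooth points. We obtain a topologically
embedded sphere $\Sigma$ in a connected sum $X$ of copies of
$\overline{\mathbf{CP}}{}^2$. With suitable orientations of the exceptional
spheres,
\[
  [\Sigma]=e_0+2e_1+\cdots+2e_p,
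\]
where $e_0$ comes from the smooth point and $e_1,\ldots,e_p$ from the positive
double points. We identify classes with their Poincar\'e duals. The group
$\pi_1(X\setminus\Sigma)$ is normally generated by a meridian, and the sphere $e_0$
meets $\Sigma$ transversely in one point. Hence \emph{$X\setminus\Sigma$ is simply
connected}.

From now on $X$ is an orbifold. Its local group is $\Z/2$ at the smooth points of
$\Sigma$, and the $x_i$ have disjoint closed neighborhoods
$B_i=\widetilde B_i/\Gamma$ with $\widetilde B_i\subset\C^2$ a ball. Fix a
basepoint $x_0\in\Sigma$ outside these neighborhoods.

The line bundle dual to $\Sigma$ has a continuous section which vanishes exactly on
$\Sigma$ and winds once around a meridian. In a uniformizing chart the section
winds twice around each branch plane, so it has a square root. These local square
roots define an orbifold line bundle $L$ with $c_1(L)=\frac12[\Sigma]$, on whose
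fibers all involutions act by $-1$. In particular $G$ acts trivially on $L_{x_i}$.
Set
\begin{equation}\label{eq:P0}
  P_0=\R\oplus L,\qquad
  \kappa(P_0)=-\frac1{16}\,\Sigma\cdot\Sigma=\frac p4+\frac1{16}.
\end{equation}

\subsection{Instantons on the orbifold}\label{subsec:standard}

By a \emph{bundle} on $X$ we mean an $SO(3)$ orbifold bundle $P$ on whose fibers
all involutions act non-trivially, together with a \emph{framing}: an
identification $P_{x_0}=\R\oplus\C$ in which the involution is $(1,-1)$. There are
countably many bundles up to isomorphism. We frame $P_0$ by trivializing $L_{x_0}$.

Let $M(P)$ be the space of instantons on $P$ modulo the automorphisms which are the
identity at $x_0$. An element $\lambda\in S^1$ acts on $M(P)$ through any
automorphism equal to $(1,\lambda)$ at $x_0$. A connection is \emph{reducible} if
it has a non-zero parallel section over $X\setminus\Sigma$. Write $M^*(P)$ for the
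irreducible part of $M(P)$. The circle acts freely on $M^*(P)$, because the axis of
a non-trivial parallel automorphism gives a parallel section over the simply
connected manifold $X\setminus\Sigma$. Write $\ind(P)$ for the index of
$d_A^*\oplus d_A^+$.

We use two standard theorems. For their orbifold versions see \cite{FS,FL} and
\cite[Section 2]{KM19}.

\medskip
\noindent\textbf{Generic metrics} (\cite{FU}, \cite[Section 4.3]{DK}).
\emph{An irreducible instanton has no non-zero parallel section on any open set.
For a generic orbifold metric, $d_A^+$ is surjective for every irreducible
instanton $A$ on every bundle $P$. Thus $M^*(P)$ is a smooth manifold of dimension
$\ind(P)+1$.}
\medskip

Apart from Fredholm theory, the proof uses only local variations of the metric,
unique continuation and simple connectivity, all of which are available on
$X\setminus\Sigma$. Fix such a metric. After rescaling $z$ and $w$, it is standard
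at the origin of each $\widetilde B_i$, since the coordinate lines are inequivalent
real representations of $G$.

\medskip
\noindent\textbf{Uhlenbeck compactness} (\cite[Section 4.4]{DK}, applied in
charts).
\emph{Every sequence of instantons $A_\nu$ on $P_0$ has a subsequence with a limit
$(P,A,Z)$ in the following sense. The set $Z\subset X$ is finite, $A$ is an
instanton on a bundle $P$, and there are isomorphisms $u_\nu:P\to P_0$ over
$X\setminus Z$ with $u_\nu^*A_\nu\to A$ smoothly on compact sets. In a chart at
$y\in Z$, the energy which concentrates at the origin is a positive integer $k_y$.
Hence}
\begin{equation}\label{eq:energyloss}
  \kappa(P_0)=\kappa(P)+\sum_{y\in Z}\frac{k_y}{|\Gamma_y|},
  \qquad \kappa(P)\geqslant0.
\end{equation}
\emph{If $Z$ is empty, then a subsequence converges in $M(P_0)$.}
\medskip

The integer $k_y$ has the usual topological description. Take the restrictions of
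$P_0$ and $P$ to a small ball in the chart at $y$, reverse the orientation of the
second ball, and glue along the boundary by $u_\nu$ for large $\nu$. The result is
a $\Gamma_y$-equivariant bundle $Q_y\to S^4$ of charge $k_y$.

\subsection{Reducibles and the index}

\begin{lemma}\label{lem:reducible}
Let $P$ be a bundle which is isomorphic to $P_0$ outside a finite set. If $P$ has a
reducible connection, then $\kappa(P)\geqslant\kappa(P_0)$. Moreover, $M(P_0)$
contains exactly one reducible point $\Theta$.
\end{lemma}

\begin{proof}
A parallel unit section over $X\setminus\Sigma$ has bounded derivative in each
chart, so it extends across the branch planes. Thus $P=\R\oplus L'$, and all
involutions act on $L'$ by $-1$. The local groups then act trivially on
$L'\otimes L^{-1}$, which is therefore an ordinary line bundle. Let
$a\in H^2(X;\Z)$ be its Chern class.

Comparing $w_2(P)$ with $w_2(P_0)$ shows that $a$ vanishes mod $2$ on the
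complement of $\Sigma$ and a finite set. So $a$ is congruent mod $2$ to $0$ or to
$[\Sigma]\equiv e_0$. In $c_1(L')=\frac12[\Sigma]+a$, the coefficient of $e_0$
therefore lies in $\frac12+\Z$, and those of $e_1,\ldots,e_p$ are odd. Hence
\[
  \kappa(P)=-\tfrac14c_1(L')^2\geqslant\tfrac14\left(\tfrac14+p\right)=\kappa(P_0).
\]

Now let $P=P_0$. Along $\Sigma$ the parallel section is fixed by the involutions,
so after a change of sign it equals $(1,0)$ there. Then $L'$ and $L$ agree along
$\Sigma$, and $a\cdot\Sigma=0$. The equality $c_1(L')^2=c_1(L)^2$ gives $a^2=0$, so
$a=0$. Thus there is an isomorphism $L'\cong L$, which we may take to be the
identity at $x_0$. Since $b^+(X)=b_1(X)=0$, Hodge theory shows that $L$ has exactly
one instanton up to gauge transformations equal to $1$ at $x_0$.
\end{proof}

\begin{lemma}\label{lem:index}
We have $\ind(P_0)=2n-1$, and so $\dim M^*(P_0)=2n$.
\end{lemma}

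\begin{proof}
Replace the cone in each $B_i$ by a pushed-in genus one Seifert surface of $-K_1$.
This gives a smooth surface $\Sigma'$ of genus $n$ homologous to $\Sigma$, and a
bundle $P_0'$ defined as in \eqref{eq:P0}. Kronheimer and Mrowka's index formula
for a smooth singular locus (\cite{KM93}; see also \cite[Section 2]{KM19}) reads
\[
  \ind(P_0')=8\kappa(P_0')-3\bigl(1-b_1(X)+b^+(X)\bigr)
  +\chi(\Sigma')+\tfrac12\Sigma'\cdot\Sigma'=-2n-1.
\]

Over $B_i$, both bundles have the form $\R\oplus\ell\oplus\ell$, where $\ell$ is
the flat real line bundle of the double branched cover. By excision, we may compute
the effect of one replacement after closing up $B_i$ with an oppositely oriented
cone. The closed orbifold has underlying space $S^4$. If $W$ is its double branched
cover, then by Hodge theory the index for $\R\oplus\ell\oplus\ell$ is
$-1+2(b_1(W)-b^+(W))$. Before the replacement, $W=S^4/G$ has $b_1=b^+=0$.
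Afterwards $W$ is the plumbing of two $(+4)$-spheres with its boundary coned off,
and has $b_1=0$ and $b^+=2$. Each replacement thus lowers the index by $4$, and
$\ind(P_0)=-2n-1+4n$.
\end{proof}

\section{Computations at a cone point}\label{sec:cone}

In this section we show that a bubble of charge less than $15$ at $x_i$ is detected
by the curvature at $x_i$, and that any other bubble lowers the index by at least
$4$. Both statements come from one table of eight integers. Throughout, $A_\nu$ is
a sequence of instantons on $P_0$ with limit $(P,A,Z)$.

\subsection{A character sum}

We identify representations of $G$ with their characters, and write $\chi$ for the
character sending the generator to $\zeta$. The weights of $G$ on the
complexifications of $\Lambda^+$ and $\Lambda^-$ are $0,\pm3$ and $0,\pm5$,
respectively. Since $G$ has odd order, it acts canonically on the spin spaces
$S^\pm$ of $\C^2$. Halving the weights mod $15$ gives
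\[
  S^+=\chi^6+\chi^{-6},\qquad S^-=\chi^5+\chi^{-5}.
\]
For $g\in G$ we have $(S^+(g)-S^-(g))^2=\det_\R(1-g)$, which is non-zero if
$g\neq1$. For a virtual representation $R$, define
\[
  \rho(R)=\sum_{g\neq1}\frac{S^+(g)\,\bigl(\dim R-R(g)\bigr)}{S^+(g)-S^-(g)},
  \qquad \rho_t=\rho(\chi^t).
\]
By orthogonality of characters, every representation $V$ satisfies
\begin{equation}\label{eq:rho}
  \rho\bigl(V\otimes(S^+-S^-)\bigr)=2\dim V-15\dim(V\otimes S^+)^G.
\end{equation}

\begin{lemma}\label{lem:table}
The numbers $\rho_t$, for $t\in\Z/15$, are as follows:
\[
\begin{array}{c|cccccccc}
  t&0&\pm1&\pm2&\pm3&\pm4&\pm5&\pm6&\pm7\\ \hline
  \rho_t&0&11&14&9&11&20&21&14
\end{array}
\]
\end{lemma}

\begin{proof}
Clearly $\rho_0=0$. Taking $V=\chi^t$ in \eqref{eq:rho} gives
\[
  \rho_{t+6}+\rho_{t-6}-\rho_{t+5}-\rho_{t-5}=
  \begin{cases}-13,&t=\pm6,\\ 2,&\text{otherwise.}\end{cases}
\]
The listed values satisfy these equations. Two solutions differ by a constant, as
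one sees by taking Fourier transforms, since $S^+-S^-$ vanishes only at $g=1$.
\end{proof}

\begin{remark}
The numbers $\rho_t/15$ are the instanton gradings of the generators of the Floer
complex of $7_4$ in \cite[Figure 2]{DS20}. $\blacklozenge$
\end{remark}

\subsection{Bubbles of small charge}

We recall the ADHM theorem in the form given in \cite[Section 3.3]{DK}. Consider an
instanton of charge $k$ on an $SU(2)$ bundle $E$ over $S^4=\R^4\cup\infty$. Then
there are a Hermitian space $V$ of dimension $k$ and surjective linear maps
\[
  R_x=R_0-(1\otimes x,\,0):(V\otimes S^-)\oplus E_\infty\longrightarrow V\otimes S^+,
  \qquad x\in\R^4,
\]
where $x$ acts by Clifford multiplication, such that $E_x=\ker R_x$ and the
connection is given by orthogonal projection. The space $V$ consists of the
harmonic spinors coupled to $E$. The construction is natural, so it is equivariant
when the instanton is invariant under $G$; compare \cite{Aus}.

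\begin{lemma}\label{lem:adhm}
Let $A'$ be a $G$-invariant $SO(3)$ instanton on $\C^2$ of energy $k$, where
$0<k<15$. Suppose that $G$ acts trivially on the fiber over $0$. Then
$k\geqslant9$ and $F_{A'}(0)\neq0$.
\end{lemma}

\begin{proof}
Extend $A'$ over $S^4$ by removal of singularities, and lift it to an $SU(2)$
bundle $E$. Since $G$ has odd order, its action lifts to $E$ and is trivial on
$E_0$. Write $E_\infty=\chi^j+\chi^{-j}$. We have an exact sequence of
representations
\begin{equation}\label{eq:adhm}
  0\longrightarrow E_0\longrightarrow(V\otimes S^-)\oplus E_\infty
  \xrightarrow{\;R_0\;}V\otimes S^+\longrightarrow0.
\end{equation}
Thus $V\otimes(S^+-S^-)=E_\infty-E_0$, and \eqref{eq:rho} gives
\[
  2(k-\rho_j)=15\dim(V\otimes S^+)^G.
\]
The left side is even and less than $30$. Hence $(V\otimes S^+)^G=0$ and
$k=\rho_j$. As $k>0$, the table shows that $j\neq0$ and $k\geqslant9$.

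Taking invariants in \eqref{eq:adhm} now gives $E_0=(V\otimes S^-)^G$. This space
is spanned by products of weight vectors, so it contains a non-zero element
$u=v\otimes\psi$. The second fundamental form of the subbundle $\ker R_x$ at $x=0$,
in the direction $\xi\in\R^4$, sends $u$ to
\[
  \beta_\xi=R_0^*(R_0R_0^*)^{-1}(v\otimes\xi\psi).
\]
The map $\xi\mapsto\xi\psi$ is a real isomorphism $\R^4\to S^+$. Choose
$\xi,\eta\neq0$ with $\eta\psi=i\,\xi\psi$. Then $\beta_\eta=i\beta_\xi\neq0$, and
the Gauss equation gives
\[
  \langle F_{A'}(\xi,\eta)u,u\rangle
  =\langle\beta_\eta,\beta_\xi\rangle-\langle\beta_\xi,\beta_\eta\rangle
  =2i|\beta_\xi|^2\neq0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:small}
If $x_i\in Z$, then $k_{x_i}\geqslant9$. If moreover $k_{x_i}<15$, then the
sequence $|F_{A_\nu}(x_i)|$ is unbounded.
\end{prop}

\begin{proof}
We may assume $k_{x_i}<15$. Work in a closed ball about the origin of
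$\widetilde B_i$ whose image contains no other point of $Z$. Let $r_\nu^{-2}$ be
the maximum of $|F_{A_\nu}|$ on this ball, attained at $y_\nu$. Then $r_\nu\to0$
and $y_\nu\to0$. After dilation by $r_\nu^{-1}$ about $y_\nu$ the curvatures are
bounded by $1$. So a subsequence converges smoothly on compact sets to a non-flat
instanton on $\R^4$, whose energy is a positive integer.

Suppose $|y_\nu|/r_\nu$ is unbounded. Since $G$ acts freely on $S^3$, the $15$
points of the orbit $Gy_\nu$ then move infinitely far apart at the scale $r_\nu$,
along a subsequence. Each carries a copy of this instanton, which contradicts
$k_{x_i}<15$.

We may therefore dilate about the origin instead. In radial gauge the dilated
connection forms are $G$-invariant, because $G$ acts trivially on $(P_0)_{x_i}$. A
subsequence converges smoothly on compact sets to a non-flat instanton $A'$ as in
Lemma \ref{lem:adhm}, of energy at most $k_{x_i}$. Hence $k_{x_i}\geqslant9$, and
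along this subsequence $r_\nu^2|F_{A_\nu}(x_i)|\to|F_{A'}(0)|>0$.
\end{proof}

\subsection{The remaining bubbles}

\begin{prop}\label{prop:large}
Suppose $k_{x_i}\geqslant15$ for every cone point $x_i\in Z$. Then
\[
  \ind(P)\leqslant\ind(P_0)-4|Z|.
\]
\end{prop}

\begin{proof}
For $y\in Z$, let $\mathcal I_y$ be the $\Gamma_y$-equivariant index of
$d^*\oplus d^+$ on $S^4$ coupled to $Q_y$, minus the same index for the product
bundle $S^4\times P_y$. By excision,
\[
  \ind(P_0)-\ind(P)=\sum_{y\in Z}d_y,\qquad
  d_y=\frac1{|\Gamma_y|}\sum_{g\in\Gamma_y}\mathcal I_y(g)\in\Z.
\]
We evaluate the characters by the equivariant index theorem \cite{AS}. At the
identity, $\mathcal I_y(1)=8k_y$. An involution $g$ fixes a 2-sphere. On this
sphere both complexified bundles have equivariant Chern character $1-2=-1$, since
their eigenbundles are complexifications of real bundles of ranks $1$ and $2$. So
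$\mathcal I_y(g)=0$. If $y$ is not a cone point, it follows that
$d_y=8k_y/|\Gamma_y|\geqslant4$.

Let $y$ be a cone point. An element $g\neq1$ of $G$ fixes only $0$ and $\infty$.
The two bundles agree at $\infty$, and their fibers at $0$ are the trivial
representation of rank $3$ and $P_y$. After complexification, $\Lambda^1=S^+\otimes
S^-$ and $\Lambda^0\oplus\Lambda^+=S^+\otimes S^+$. The fixed point formula
therefore gives
\[
  \mathcal I_y(g)
  =\frac{S^+(g)\bigl(S^-(g)-S^+(g)\bigr)\bigl(3-P_y(g)\bigr)}{\det_\R(1-g)}
  =-\frac{S^+(g)\bigl(3-P_y(g)\bigr)}{S^+(g)-S^-(g)}.
\]
The character of $G$ on $P_y$ is $1+\chi^t+\chi^{-t}$ for some $t$. Summing over
$\Gamma$, we find $30d_y=8k_y-2\rho_t$, that is,
\[
  \rho_t=4k_y-15d_y.
\]
Recall that $k_y\geqslant15$. If $d_y\leqslant2$ then $\rho_t\geqslant30$, and if
$d_y=3$ then $\rho_t\in\{15,19,23,\ldots\}$. No such value occurs in Lemma
\ref{lem:table}. Hence $d_y\geqslant4$.
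\end{proof}

\section{The degree of the curvature map}\label{sec:degree}

In this section we define the map $s$, bound the set over which it fails to be
proper, and prove Theorem \ref{thm:concentrate}. Write $M=M(P_0)$.

\subsection{The curvature map}

To compare the fibers at different cone points, choose an embedded tree
$T\subset\Sigma$ with leaves $x_0,x_1,\ldots,x_n$. We require that its other
vertices are trivalent and that it meets each $B_i$ in a single radius. Since $T$
is contractible, we can fix a lift of $T$ to the uniformizing charts. Every bundle
$P$ then restricts to an ordinary bundle on $T$, with a fiberwise involution which
is respected by all connections and isomorphisms. For a connection $A$ on $P$,
parallel transport along $T$ gives isometries
\[
  t_i(A):P_{x_i}\longrightarrow P_{x_0}=\R\oplus\C.
\]

Choose a $C^1$-dense sequence of loops in $\widetilde B_i$ based at the origin, and
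let $h_{i,m}(A)\in SO(P_{x_i})$, for $m\geqslant1$, be the holonomies around them.
Let $\partial_1,\partial_2$ be the standard real basis of the $z$-axis. Define
\[
  v_i(A)=F_A(x_i)(\partial_1,\partial_2)
  +\sum_m c_{i,m}\bigl(h_{i,m}(A)-h_{i,m}(A)^{-1}\bigr)
  \in\mathfrak{so}(P_{x_i})=P_{x_i}.
\]
The real coefficients $c_{i,m}$ lie in a weighted $\ell^1$ space, with weights
large enough that the sum is a bounded smooth function of $A$. The vector $v_i(A)$
depends only on $A|_{B_i}$. Finally, set
\[
  s_i(A)=\text{the $\C$-component of }t_i(A)v_i(A),\qquad s=(s_1,\ldots,s_n).
\]
For every bundle $P$ this is a continuous $S^1$-equivariant map $M(P)\to\C^n$,
smooth on $M^*(P)$.

\begin{lemma}\label{lem:size}
On $M$, the function $|F_A(x_i)|-\sqrt2\,|s_i(A)|$ is bounded.
\end{lemma}

\begin{proof}
The curvature $F_A(x_i)$ is a $\Gamma$-invariant element of
$\Lambda^-\otimes(\R\oplus L_{x_i})$. The $G$-invariant part of $\Lambda^-$ is
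spanned by $\omega=\frac i2(dz\wedge d\bar z-dw\wedge d\bar w)$, and conjugation
sends $\omega$ to $-\omega$. So $F_A(x_i)=\omega\otimes f$ with $f\in L_{x_i}$. Now
$|\omega|=\sqrt2$, $\omega(\partial_1,\partial_2)=1$, and $t_i(A)$ maps $L_{x_i}$
isometrically to $\C$.
\end{proof}

\begin{lemma}\label{lem:zeros}
The coefficients $c_{i,m}$ can be chosen with the following property. If $P$ is a
bundle and $I\subset\{1,\ldots,n\}$ satisfies $\dim M^*(P)\leqslant2|I|$, then the
functions $s_i$, $i\in I$, have no common zero on $M^*(P)$.
\end{lemma}

\begin{proof}
The holonomy group of an irreducible instanton on $\widetilde B_i$ is connected and
fixes no non-zero vector, so it is $SO(3)$. The vectors $h_{i,m}-h_{i,m}^{-1}$
therefore span $P_{x_i}$. Thus $(s_i)_{i\in I}$ is a submersion as a function of
the instanton and the coefficients together. By the Sard--Smale theorem, for
generic coefficients $0$ is a regular value for all of the countably many pairs
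$(P,I)$. When $\dim M^*(P)\leqslant2|I|$, the zero set is then a discrete set with
a free circle action, and so it is empty.
\end{proof}

Fix such coefficients. By Lemmas \ref{lem:reducible} and \ref{lem:index}, the only
zero of $s$ on $M$ is the fixed point $\Theta$.

\subsection{Properness outside codimension two}

Let $\Omega\subset\C^n$ be the set of limits of sequences $s(A_\nu)$, where
$[A_\nu]\in M$ has no convergent subsequence. Since $M$ is locally compact and
second countable, $\Omega$ is closed and $s:M\to\C^n$ is proper over
$\C^n\setminus\Omega$.

\begin{prop}\label{prop:proper}
The set $\Omega$ does not contain $0$. It is covered by the images of countably
many smooth maps from manifolds of dimension at most $2n-2$.
\end{prop}

\begin{proof}
Let $q=\lim s(A_\nu)\in\Omega$, and pass to a subsequence with limit $(P,A,Z)$.
Then $Z\neq\emptyset$, so $\kappa(P)<\kappa(P_0)$, and $A$ is irreducible by Lemma
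\ref{lem:reducible}. The curvatures $F_{A_\nu}(x_i)$ are bounded by Lemma
\ref{lem:size}. Hence Propositions \ref{prop:small} and \ref{prop:large} give
\begin{equation}\label{eq:drop}
  \dim M^*(P)\leqslant2n-4|Z|.
\end{equation}
We show that $q$ is determined by $A$ together with at most two real parameters for
each point of $Z$.

Let $I$ be the set of $i$ for which $B_i\cap Z=\emptyset$, and let $b$ be the
number of points of $Z$ outside all of the $B_i$. Thus
\begin{equation}\label{eq:count}
  b+(n-|I|)\leqslant|Z|.
\end{equation}
For $i\in I$ we have $u_\nu^{-1}v_i(A_\nu)\to v_i(A)$. The rotations
$t_i(A_\nu)\,u_\nu\,t_i(A)^{-1}$ of $\R\oplus\C$ commute with $(1,-1)$, so they lie
in the subgroup $O(2)$ which preserves $\C$. After passing to a subsequence they
converge to some $o_i\in O(2)$, and then
\begin{equation}\label{eq:limit}
  q_i=o_i\,s_i(A)\qquad(i\in I).
\end{equation}
By \eqref{eq:drop} and \eqref{eq:count} we have $\dim M^*(P)\leqslant2|I|$. Lemma
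\ref{lem:zeros} and \eqref{eq:limit} show that $q\neq0$.

Partition $I$ according to the component of $T\setminus Z$ which contains $x_i$.
Removing a point from a trivalent tree adds at most two components, and a point of
$T\cap B_j$ separates only $x_j$ from the other leaves. So there are at most $2b+1$
parts. If $i$ and $j$ lie in the same part, then the arc of $T$ between $x_i$ and
$x_j$ avoids $Z$. Parallel transport along this arc for $u_\nu^*A_\nu$ converges to
that for $A$, and hence $o_i=o_j$. By changing the framing of $P$, we can arrange
that $o_i=1$ on one of the parts.

Formula \eqref{eq:limit} now places $q$ in the image of a smooth map
\[
  M^*(P)\times O(2)^{2b}\times\C^{\,n-|I|}\longrightarrow\C^n,
\]
in which the last factor supplies the coordinates outside $I$. The map depends only
on $P$, $b$, $I$ and the partition, so there are countably many such maps. By
\eqref{eq:drop} and \eqref{eq:count}, its domain has dimension at most
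$2n-2|Z|\leqslant2n-2$.
\end{proof}

\subsection{The degree at the reducible}

\begin{proof}[Proof of Theorem \ref{thm:concentrate}]
Let $U=\C^n\setminus(\Omega\cup\{0\})$. By Proposition \ref{prop:proper}, generic
points and generic paths in $\C^n$ avoid $\Omega\cup\{0\}$. So the open set $U$ is
dense and connected. Its preimage in $M$ is a smooth $2n$-manifold which maps
properly to $U$. This map has a mod $2$ degree, and we compute it near $0$.

Let $H^1$ and $H^2$ be the cohomology groups of the deformation complex at
$\Theta$. Since $b_1(X)=b^+(X)=0$, they come entirely from the summand $L$ of
$P_0$, and $-1\in S^1$ acts on both by $-1$. Since $H^0=\R$, Lemma \ref{lem:index}
gives $\dim_\R H^1-\dim_\R H^2=2n$. The Kuranishi model \cite[Section 4.2]{DK}
consists of an equivariant smooth family of connections parametrized by a small
closed ball $N\subset H^1$, and an equivariant smooth map $\phi:N\to H^2$. The
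family identifies $\phi^{-1}(0)$ with a neighborhood of $\Theta$ in $M$, and $\phi$
is a submersion at those zeros where $d_A^+$ is surjective. In our case these
include all zeros other than the origin. The map
\[
  (\phi,s):N\longrightarrow H^2\oplus\C^n
\]
is an odd map between spaces of equal dimension, and it vanishes only at the
origin. By Borsuk's theorem its degree about $0$ is odd.

Let $q\in U$ be a regular value of $s$ close to $0$. Since $0\notin\Omega$ and
$\Theta$ is the only zero of $s$ on $M$, the whole fiber $s^{-1}(q)\subset M$ lies
in this neighborhood of $\Theta$. It is therefore the preimage of the regular value
$(0,q)$ under $(\phi,s)$, and has an odd number of points.

The mod $2$ degree over $U$ is thus non-zero, and $s(M)$ contains $U$. As $U$ is
dense, there are instantons $A_\nu$ on $P_0$ with $|s_i(A_\nu)|\to\infty$ for every
$i$. By Lemma \ref{lem:size}, $|F_{A_\nu}(x_i)|\to\infty$ for every $i$.
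\end{proof}

\end{document}
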